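\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}

\begin{document}
\title[Non-injectivity sets and hyperbolic polynomials]{Non-injectivity sets of the spherical mean transform and hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agranovsky and Quinto conjectured that the common centers of vanishing spherical means of a non-zero compactly supported function on $\RR^n$ lie, up to a set of codimension two, in a harmonic cone. These centers form an algebraic set. We show that a line carrying an analytic singularity of the function either lies in the hypersurface part of this set or meets its complexification at real points only. We deduce the conjecture, in every dimension, for all functions whose support has one corner, or one isolated convex piece, near which the function keeps its sign. Nothing is assumed about the rest of the function. The cone is then hyperbolic, and its vertex is the circumcenter of the support. The conjecture in full generality is not proved here.
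\end{abstract}

\section{Introduction}

The subject of this text is the spherical mean transform
$$
R_Sf(x,t)=\int_{|\theta|=1}f(x+t\theta)\,d\theta,\qquad x\in S,\quad t>0,
$$
of a compactly supported function $f$ on $\RR^n$, $n\ge2$, with centers confined to a set $S$. It models the data of thermoacoustic tomography, where $S$ is the set of detectors \cite{KK}. It also governs approximation by sums of radial functions centered on $S$ \cite{LP,AQ1}.

When $S$ is a sphere, $R_S$ is injective, and its range on functions supported inside $S$ is known \cite{AKQ,AFK}. For a general $S$, even the kernel is not understood. Let $N_f$ be the set of points $x$ such that all means of $f$ over spheres centered at $x$ vanish. Equivalently, $N_f$ is the set where the wave with initial pressure $f$ stays zero at all times. The operator $R_S$ fails to be injective exactly when $S\subset N_f$ for some $f\neq0$. The following description was proposed in \cite{AQ1}, and proved there for $n=2$.

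\medskip
\noindent{\bf Conjecture.} {\em If $f\ne0$ has compact support, then $N_f\subset(a+h^{-1}(0))\cup V$, where $a\in\RR^n$, $h\neq0$ is a homogeneous harmonic polynomial, and $V$ is an algebraic set of dimension at most $n-2$.}
\medskip

Much less has been published for $n\ge3$. A cone is a non-injectivity set if and only if it lies in the zero set of a homogeneous harmonic polynomial \cite{AVZ}. The difficulty is thus to show that the hypersurface part of $N_f$ is a cone. This is known when $\supp f$ is finite or is a union of disjoint balls (see \cite{AQ2} and the account in \cite{Ag}). If the outer boundary of the support is convex, the hypersurface is ruled \cite{AmK,AQ3}, and ruled surfaces in $\RR^3$ were treated in \cite{Ag}. Each of these results prescribes the shape of the whole support or of the whole hypersurface. Their main geometric tool is the cancellation of singularities between points that are mirror images in a tangent plane of $N_f$, which involves only real points of $N_f$.

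We bring in the complex points. The set $N_f$ is cut out by the polynomials that appear in the moment conditions of \cite{AKQ,AFK}, so its hypersurface part has a complexification. At a non-real point there is no mirror image available to cancel a singularity. This forces the defining polynomial to have only real zeros on every line along which a singularity of $f$ travels. As a consequence, {\bf one corner or one convex inclusion of $f$, located away from the hypersurface, forces the hypersurface to be a cone, in any dimension and whatever $f$ does elsewhere}.

Section \ref{S:result} states the results. The statement on real zeros is proved in Section \ref{S:real}, and the main theorem in Section \ref{S:cone}. Section \ref{S:remarks} contains remarks, including a description of what is left open.

\section{Formulation of the results}\label{S:result}

Throughout, $f\ne0$ is a real distribution with compact support in $\RR^n$. By definition, $x\in N_f$ if $f$ annihilates every smooth function of $|x-y|^2$. Consider the moment polynomials
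$$
Q_k(x)=\langle f(y),|x-y|^{2k}\rangle,\qquad k=0,1,\dots
$$
We recall some standard facts \cite{AQ1,Ag}. The set $N_f$ consists of the common real zeros of the $Q_k$. Not all $Q_k$ vanish, and $\Delta Q_k=2k(2k+n-2)Q_{k-1}$. Hence the first non-zero $Q_k$, which we denote by $H$, is harmonic. Write $Z(P)$ for the real zero set of a polynomial $P$. If $P_f$ is the greatest common divisor of the $Q_k$, then
\begin{equation}\label{E:split}
N_f=Z(P_f)\cup V,\qquad V\text{ algebraic},\quad \dim V\le n-2 .
\end{equation}
We call a non-constant real polynomial {\em stationary} for $f$ if it divides all the $Q_k$.

Let $r(x)=\max\{|x-y|:y\in\supp f\}$. The function $r^2$ is strictly convex, so it has a unique minimum point $c$, the {\em circumcenter} of $\supp f$.

A line is {\em singular} for $f$ if it has the form $y+\RR\omega$ with $(y,\omega)$ in the analytic wave front set $WF_A(f)$. A {\em normal line} of a compact convex set $K$ is a line $y+\RR\omega$ such that $y\in K$, $|\omega|=1$ and $(y'-y)\cdot\omega\le0$ for all $y'\in K$. If $K$ is a point, every line through it is normal. A homogeneous polynomial $T$ is {\em hyperbolic} if there is a real vector $e$ such that $T(e)\ne0$ and $z\mapsto T(\xi+ze)$ has only real zeros for each $\xi\in\RR^n$.

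Here is the main result.

\begin{theorem}\label{T:main}
Let $P$ be stationary for $f$. Suppose that there is a non-empty compact convex set $K$, disjoint from $Z(P)$, all of whose normal lines are singular for $f$. Then the polynomial $\xi\mapsto P(c+\xi)$ is homogeneous and hyperbolic, and it divides a non-zero homogeneous harmonic polynomial.

In particular, if such a set $K$ is disjoint from $N_f$, then the Conjecture holds for $f$, with $a=c$.
\end{theorem}

The hypothesis can be read off from $f$ near a single point or a single convex set. Call $y\in\supp f$ a {\em corner} if there are $n$ open balls that miss $\supp f$, have $y$ on their boundaries, and have linearly independent normals at $y$. Examples are isolated points of the support and vertices of its convex hull.

\begin{corollary}\label{C:features}
The Conjecture holds for $f$, with $a=c$, if there is a non-empty compact convex set $K\subset\supp f$ such that $f\ge0$ or $f\le0$ in a neighborhood of $K$, and one of the following is true:
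\begin{enumerate}
\item $K=\{y\}$, where $y$ is a corner of $\supp f$;
\item $K$ is relatively open in $\supp f$;
\item $K$ is a body with smooth boundary, and near $\partial K$ one has $f=f_0+f_1\chi_K$, where $f_0,f_1$ are smooth and $f_1$ has no zeros on $\partial K$.
\end{enumerate}
The sign condition can be replaced by $K\cap N_f=\emptyset$.
\end{corollary}

We use three published results on the analytic wave front set.

\begin{enumerate}
\item[(W1)] Let $y\in\supp f$, and let $\phi$ be real analytic near $y$, with $d\phi(y)\neq0$ and $\phi\le\phi(y)$ on $\supp f$ near $y$. Then $(y,\pm d\phi(y))\in WF_A(f)$ \cite[Theorem 8.5.6]{Ho}.
\item[(W2)] (Kashiwara's watermelon theorem.) In the same situation, $(y,\xi)\in WF_A(f)$ implies $(y,\xi+t\,d\phi(y))\in WF_A(f)$ for every real $t$ for which this covector is non-zero \cite[Section 9.6]{Ho}, \cite{Sj}.
\item[(W3)] The set $WF_A(f)$ is characterized by a Gaussian (FBI) transform \cite{Sj}. The precise statement is given in Section \ref{S:real}, where it is used.
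\end{enumerate}

\begin{proof}[Proof of Corollary \ref{C:features}]
If $x\in\supp f$ and $f$ keeps its sign near $x$, then $f$ does not annihilate a small radial bump centered at $x$. Thus $K\cap N_f=\emptyset$.

It remains to see that the normal lines of $K$ are singular. In case (1), this follows from (W1), (W2) and the closedness of $WF_A(f)$. In case (2), it is (W1) with a linear $\phi$. In case (3), the normals to $\partial K$ belong even to the $C^\infty$ wave front set. Theorem \ref{T:main} now applies.
\end{proof}

Theorem \ref{T:main} rests on the following statement, in which $f$ is arbitrary.

\begin{theorem}\label{T:real}
Let $P$ be stationary for $f$.
\begin{enumerate}
\item If $(y,\omega)\in WF_A(f)$, then the polynomial $t\mapsto P(y+t\omega)$ either vanishes identically or has only real zeros.
\item Let $x\in\RR^n\setminus Z(P)$, let $y\ne x$ be a point of $\supp f$ farthest from $x$, and put $\omega=(x-y)/|x-y|$. Then $P(x+z\omega)\neq0$ for all $z\in\CC\setminus(-\infty,0]$.
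\item $P(c)=0$. Thus all irreducible components of $Z(P_f)$ pass through the circumcenter.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{T:real}}\label{S:real}

For complex vectors we write $x\cdot x'=\sum x_jx_j'$ and $x^2=x\cdot x$. Introduce the entire function
$$
F(x,s)=\big\langle f(y),e^{s(x-y)^2}\big\rangle=\sum_{k\ge0}\frac{s^k}{k!}\,Q_k(x),\qquad x\in\CC^n,\ s\in\CC .
$$
It has two properties that matter here. First, $F(x,s)=0$ for all $s$ whenever $x$ is a complex zero of $P$. Second, for $\sigma\neq0$ and any local branch of the power, the function
$$
U(x,\sigma)=\sigma^{-n/2}F\big(x,-1/(4\sigma)\big)
$$
solves the heat equation $\partial_\sigma U=\Delta U$.

Fix $s\in\CC\setminus\{0\}$. A real quadratic polynomial $\Psi$ on $\CC^n=\RR^{2n}$ will be called a {\em majorant} if for each $\eps>0$
\begin{equation}\label{E:major}
|F(x,\lambda s)|\le C_\eps\, e^{\lambda(\Psi(x)+\eps(1+|x|^2))},\qquad x\in\CC^n,\ \lambda\ge1 .
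\end{equation}
Since $f$ is a distribution of finite order, this holds as soon as $\Re\big(s(x-y)^2\big)\le\Psi(x)$ for all $x\in\CC^n$ and $y\in\supp f$. We say that $\Psi$ is {\em sharp} at $x_*$ if there is no $\eps>0$ such that $F(x,\lambda s)=O(e^{\lambda(\Psi(x)-\eps)})$ as $\lambda\to\infty$, uniformly near $x_*$.

The next lemma is the analytic core of the paper. It requires neither smoothness of $\{P=0\}$ nor transversality.

\begin{lemma}\label{L:core}
Let a majorant $\Psi$ be sharp at $x_*\in\CC^n$, and put $\ell_*=2\,\partial\Psi/\partial x\,(x_*)\in\CC^n$. If $P(x_*)=0$, then $P(x_*+z\ell_*)=0$ for all $z\in\CC$.
\end{lemma}

\begin{proof}
Put $\Psi_1(x)=\Psi(x)+|x-x_*|^2$ and
$$
m_\lambda=\sup_{x\in\CC^n}|F(x,\lambda s)|\,e^{-\lambda\Psi_1(x)} .
$$
By \eqref{E:major}, the supremum is attained at some point $x_\lambda$. Sharpness provides a sequence $\lambda\to\infty$ along which $m_\lambda\ge e^{-o(\lambda)}$, and we restrict $\lambda$ to this sequence. Then \eqref{E:major} gives
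$$
|x_\lambda-x_*|^2\le\eps(1+|x_\lambda|^2)+o(1)
$$
for every $\eps>0$. Hence $x_\lambda\to x_*$, and $\ell_\lambda:=2\,\partial\Psi_1/\partial x\,(x_\lambda)\to\ell_*$.

As $\Psi_1$ is quadratic and $x_\lambda$ is a maximum point, there is $M$ independent of $\lambda$ such that
\begin{equation}\label{E:max}
|F(x_\lambda+v,\lambda s)|\le|F(x_\lambda,\lambda s)|\;e^{\lambda(\Re(\ell_\lambda\cdot v)+M|v|^2)},\qquad v\in\CC^n .
\end{equation}

We now rescale and apply a complex Galilean transformation. Let $\sigma_\lambda=-1/(4\lambda s)$. For $\xi\in\CC^n$ and $|\theta|<1/(4|s|)$, define
$$
u(\xi,\theta)=\frac{U\big(x_\lambda-2\theta\ell_\lambda+\lambda^{-1/2}\xi,\ \sigma_\lambda+\theta/\lambda\big)}{U(x_\lambda,\sigma_\lambda)}\;
e^{\lambda\theta\,\ell_\lambda^2-\lambda^{1/2}\ell_\lambda\cdot\xi}.
$$
This function is holomorphic, and differentiation shows that $\partial_\theta u=\Delta_\xi u$. Moreover $u(0,0)=1$, and $|u(\xi,0)|\le e^{M|\xi|^2}$ by \eqref{E:max}. The Cauchy inequalities on the polydisc of radius $\sqrt j$ yield, for $j\geq1$,
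$$
\frac{|\partial_\theta^ju(0,0)|}{j!}\le\sum_{|\alpha|=j}\frac{|\partial_\xi^{2\alpha}u(0,0)|}{\alpha!}
\le\sum_{|\alpha|=j}\frac{(2\alpha)!}{\alpha!}\,\frac{e^{Mnj}}{j^{j}}\le\big(2ne^{Mn}\big)^j .
$$
Therefore $u(0,\theta)\ne0$ in a disc $|\theta|<\theta_0$ that does not depend on $\lambda$.

Since $U$ vanishes at the complex zeros of $P$, it follows that $P(x_\lambda-2\theta\ell_\lambda)\ne0$ in this disc. By Hurwitz's theorem, the limit polynomial $\theta\mapsto P(x_*-2\theta\ell_*)$ either has no zeros in the disc or vanishes identically. It vanishes at $\theta=0$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of statement (1)]
For $\Re s<0$, the quadratic polynomial
$$
\Psi(x)=\max_{y'\in\RR^n}\Re\big(s(x-y')^2\big)
$$
is a majorant. Suppose that $s(x_*-y)=i\omega$ with $y,\omega\in\RR^n$ and $\omega\neq0$. Then the maximum for $x=x_*$ is attained at $y'=y$, and hence $\ell_*=2i\omega$. The characterization (W3) states that $\Psi$ is sharp at $x_*$ if and only if $(y,\omega)\in WF_A(f)$. The sign convention for $\omega$ is immaterial, because $f$ is real.

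Now let $(y,\omega)\in WF_A(f)$ and $P(y+t_0\omega)=0$ with $t_0\notin\RR$. As $P$ is real, we may assume $\Im t_0<0$. Take $s=i/t_0$ and $x_*=y+t_0\omega$. Then $\Re s<0$ and $s(x_*-y)=i\omega$. By Lemma \ref{L:core}, $P$ vanishes on the whole line.
\end{proof}

\begin{proof}[Proof of statement (2)]
By (W1), $(y,\omega)\in WF_A(f)$. So the zeros of $z\mapsto P(x+z\omega)$ are real, and it remains to exclude a zero at $x_*=x+t\omega$ with $t>0$.

Let $r=|x-y|$ and $s=1$. For $w\in\CC^n$ and $y'\in\supp f$ we have
\begin{align*}
\Re(w-y')^2&\le(|\Re w-x|+r)^2-|\Im w|^2\\
&\le\Big(1+\frac rt\Big)|\Re w-x|^2+\Big(1+\frac tr\Big)r^2-|\Im w|^2=:\Psi(w).
\end{align*}
Thus $\Psi$ is a majorant, with $\Psi(x_*)=(t+r)^2$ and $\ell_*=2(t+r)\omega$. In view of Lemma \ref{L:core} and $P(x)\ne0$, it suffices to show that $\Psi$ is sharp at $x_*$.

Assume that it is not. Then there is $b<(t+r)^2$ such that
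$$
e^{-\lambda v^2}F(x_*+v,\lambda)=\big\langle f(y'),\,e^{\lambda|x_*-y'|^2}e^{2\lambda v\cdot(x_*-y')}\big\rangle=O(e^{\lambda b})
$$
for $v$ in a small polydisc. We differentiate in $v$, as in Helgason's proof of the support theorem \cite{He}. The Cauchy inequalities give
$$
\big\langle f(y'),\,q(y')\,e^{\lambda|x_*-y'|^2}\big\rangle=O(e^{\lambda b})
$$
for every polynomial $q$.

The left hand side is the Laplace transform of the push-forward of $qf$ under the map $y'\mapsto|x_*-y'|^2$. By the Paley--Wiener and Phragm\'en--Lindel\"of theorems, this compactly supported distribution on $\RR$ vanishes on $(b,\infty)$. Since polynomials are dense in $C^\infty$, we conclude that $f=0$ in the region $|x_*-y'|^2>b$. But this region contains $y\in\supp f$, a contradiction.
\end{proof}

The only consequence of statement (2) that we need is the following. By the {\em tangent form} of $P$ at $x_0$ we mean the lowest order non-zero homogeneous part of $\xi\mapsto P(x_0+\xi)$.

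\begin{lemma}\label{L:away}
Let $x_0\in\RR^n$, $x_0\ne c$, and let $T$ be the tangent form of $P$ at $x_0$. For every $e\in\RR^n$ with $T(e)\ne0$ there is $\omega\in\RR^n$ such that
$$
\omega\cdot(c-x_0)<0\qquad\text{and}\qquad T(e+t\omega)\ne0\ \text{ for all }t\ge0 .
$$
\end{lemma}

\begin{proof}
For small $\eps>0$, the point $x_\eps=x_0+\eps e$ is not in $Z(P)$. Let $y_\eps$ be a point of $\supp f$ farthest from $x_\eps$, and put $\omega_\eps=(x_\eps-y_\eps)/|x_\eps-y_\eps|$. Along a sequence $\eps\to0$, the points $y_\eps$ converge to a point $y$ farthest from $x_0$. Since $|x_0-y|=r(x_0)>r(c)\ge|c-y|$, the vectors $\omega_\eps$ converge to $\omega=(x_0-y)/|x_0-y|$, and $\omega\cdot(c-x_0)<0$.

By statement (2), the polynomials $z\mapsto\eps^{-\deg T}P(x_\eps+\eps z\omega_\eps)$ have no zeros with $\Re z>0$. They converge to $T(e+z\omega)$, which is non-zero at $z=0$. Hurwitz's theorem completes the proof.
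\end{proof}

\begin{proof}[Proof of statement (3)]
We use the theorem of Brelot and Choquet \cite{BC}: every non-constant real factor of a non-zero harmonic polynomial changes sign. As $P$ divides $H$, the set $Z(P)$ is non-empty.

Suppose that $P(c)\ne0$. Let $x_0$ be a point of $Z(P)$ nearest to $c$, let $N=c-x_0$, and let $T$ be the tangent form of $P$ at $x_0$. Since $P$ has no zeros in the open ball of radius $|N|$ about $c$, the form $T$ does not change sign in the half-space $N\cdot\xi>0$. By homogeneity, it does not change sign in the opposite half-space either.

On the other hand, $T$ divides the tangent form of $H$ at $x_0$, which is harmonic. So $T$ has no repeated factors, and each of its irreducible factors vanishes on a piece of hypersurface across which $T$ changes sign. Such a piece must lie in the hyperplane $N\cdot\xi=0$. Hence $T(\xi)$ is a constant multiple of $N\cdot\xi$. This contradicts Lemma \ref{L:away} with $e=N$.
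\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:cone}

Let $d=\deg P$, and let $P_d$ be the homogeneous part of $P$ of degree $d$. By Theorem \ref{T:real}(1) and since $P\neq0$ on $K$,
\begin{equation}\label{E:hyp}
\text{$P$ has only real zeros on each normal line of $K$.}
\end{equation}
This is the only way in which the singularities on these lines will be used.

The closed $\delta$-neighborhood of $K$ has the same normal lines as $K$, and for small $\delta$ it also misses $Z(P)$. We may thus assume that $K$ has non-empty interior and a continuous outer unit normal $\nu(y)$, $y\in\partial K$.

We first arrange $Z(P)$ into $d$ nested sheets around $K$. By \eqref{E:hyp},
$$
P(y+t\nu(y))=P(y)\prod_{j=1}^d\big(1-\mu_j(y)t\big),\qquad y\in\partial K,
$$
with real $\mu_1\ge\dots\ge\mu_d$. These are the ordered roots of a monic polynomial with continuous coefficients, so they are continuous in $y$.

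Each $x\notin K$ is uniquely written as $x=y+\rho\nu(y)$ with $y\in\partial K$ and $\rho>0$. Put
$$
e(x)=\nu(y),\qquad\kappa_j(x)=\rho\,\mu_j(y),
$$
and let $\kappa_j=0$ on $K$. The functions $\kappa_1\ge\dots\ge\kappa_d$ are continuous on $\RR^n$. The field $e(x)$ is locally Lipschitz outside $K$, because the nearest point projection onto $K$ is Lipschitz. Furthermore,
\begin{equation}\label{E:factor}
P(x+te(x))=P(y)\prod_{j=1}^d\Big(1-\kappa_j(x)\big(1+t/\rho\big)\Big).
\end{equation}
In particular, $Z(P)$ is the union of the sheets $\{\kappa_j=1\}$.

Consider the two closed sets
$$
A=\{\kappa_1\le1\},\qquad B=\{\kappa_d\ge1\},
$$
which lie before the first sheet and beyond the last one. Our plan is to show that both contain $c$. All $d$ sheets must then meet at $c$.

Clearly $A\supset K$. It is not evident that $B$ contains any points at all, since the zeros of $P$ on a normal line can lie on both sides of $K$.

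\begin{lemma}\label{L:B}
The set $B$ is non-empty.
\end{lemma}

\begin{proof}
The set $\Omega=\{\kappa_1<1\}$ is open. It is connected, because it contains $K$ and the segment joining each of its points to the nearest point of $K$. The polynomial $P$ has no zeros in $\Omega$ and vanishes on $\partial\Omega$. So $\Omega$ is the component of $\RR^n\setminus Z(P)$ that contains $K$.

\smallskip
{\em Step 1. There are points $z_i\in\Omega$ with $|z_i|\to\infty$ and $z_i/|z_i|\to\theta$, where $P_d(\theta)\ne0$.}

The function equal to $|H|$ in $\Omega$ and to zero elsewhere is subharmonic, is not identically zero, and has polynomial growth. Let $M(R)$ be its maximum on the sphere $|x|=R$, and let $\gamma(R)$ be the fraction of this sphere occupied by $\Omega$. The Poisson formula gives
$$
M(R)\le C\gamma(2R)M(2R).
$$
If the claim were false, then $\gamma(R)\to0$, because the zeros of $P_d$ form a closed null set on the unit sphere. Hence $M(2R)/M(R)\to\infty$, which contradicts polynomial growth.

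\smallskip
{\em Step 2. Each $z\in\Omega\setminus K$ can be written as $z=y+t\nu(y)$ with $y\in\partial K$, $t<0$ and $t\mu_j(y)<1$ for all $j$.}

Consider the map $\Phi(y,t)=y+t\nu(y)$ on the $n$-dimensional manifold $\partial K\times\RR$, and the open subset
$$
W=\{(y,t):\ t\mu_j(y)<1\text{ for all }j\}.
$$
A pair $(y,t)$ belongs to $W$ exactly when $P$ has no zeros on the segment from $y$ to $\Phi(y,t)$. Thus $\Phi(W)\subset\Omega$. The map $\Phi:W\to\Omega$ is proper, since $|\Phi(y,t)|\to\infty$ as $|t|\to\infty$, and $P\circ\Phi=0$ on $\partial W$. As $\Omega$ is connected, this map has a well defined Brouwer degree.

We compute its parity at an interior point $z_0$ of $K$. By convexity, all preimages of $z_0$ under $\Phi$ lie in $W$. So the degree is, up to sign, the difference of the winding numbers about $z_0$ of the maps $y\mapsto y\pm L\nu(y)$, for large $L$. These winding numbers are the degrees of the maps $\pm\nu$ from $\partial K$ to the unit sphere. Both are odd, since the inequality $(y-z_0)\cdot\nu(y)>0$ makes $\nu$ homotopic to the radial projection from $z_0$. Hence the degree of $\Phi:W\to\Omega$ is even.

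Now let $z\in\Omega\setminus K$. It has exactly one preimage with $t\ge0$. This preimage lies in $W$, and $\Phi$ is a homeomorphism near it, so it contributes $\pm1$ to the degree. Therefore $W$ contains another preimage of $z$, and that one has $t<0$.

\smallskip
{\em Step 3.} Apply Step 2 to the points from Step 1, writing $z_i=y_i+t_i\nu(y_i)$. Then $t_i\to-\infty$, $\nu(y_i)\to-\theta$ and $\mu_d(y_i)>1/t_i$. A limit point $y$ of the $y_i$ satisfies $\nu(y)=-\theta$ and $\mu_d(y)\ge0$. Since
$$
P(y)\prod_j\big(-\mu_j(y)\big)=P_d(-\theta)\ne0,
$$
we have $\mu_d(y)>0$. So $y+\rho\nu(y)\in B$ for large $\rho$.
\end{proof}

Next we describe $P$ near a point of $Z(P)$. For a constant field $e(x)$, the following lemma is the classical fact that localizations of hyperbolic polynomials are hyperbolic \cite{ABG}. We check that the usual Newton polygon argument tolerates a Lipschitz field.

\begin{lemma}\label{L:local}
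Let $x_0\in Z(P)$ and $e=e(x_0)$, and let $k$ be the number of indices $j$ with $\kappa_j(x_0)=1$. Then the tangent form $T$ of $P$ at $x_0$ has degree $k$, and $T(e)\ne0$. For each $\xi\in\RR^n$,
\begin{equation}\label{E:limit}
\eps^{-k}P\big(x_0+\eps\xi+\eps z\,e(x_0+\eps\xi)\big)\longrightarrow T(\xi+ze)\qquad(\eps\to0^+)
\end{equation}
locally uniformly in $z\in\CC$, and the limit has only real zeros.
\end{lemma}

\begin{proof}
Expand
$$
P(x_0+\eps\xi+te)=\sum_{i,j}c_{ij}(\xi)\,\eps^it^j,
$$
where $c_{ij}$ is homogeneous of degree $i$. By \eqref{E:factor}, $c_{0j}=0$ for $j<k$, and $c_{0k}\ne0$.

Suppose that $c_{ij}\not\equiv0$ for some pair with $i+j<k$. Let $\alpha$ be the minimum of $i/(k-j)$ over all pairs with $j<k$ and $c_{ij}\not\equiv0$. Then $0<\alpha<1$. Since $e(x_0+\eps\xi)=e+O(\eps)$, we have
$$
x_0+\eps\xi+t\,e(x_0+\eps\xi)=x_0+\eps\big(\xi+O(|t|)\big)+te .
$$
Substitute $t=\eps^\alpha z$, evaluate $P$ at this point, divide by $\eps^{\alpha k}$, and let $\eps\to0^+$. The limit is the polynomial of degree $k$
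$$
q_\xi(z)=\sum_{i=\alpha(k-j)}c_{ij}(\xi)z^j .
$$
By \eqref{E:hyp} and Hurwitz's theorem, its zeros are real for every $\xi\in\RR^n$. Choose $\xi$ so that $q_\xi$ has a non-zero root.

Write $\alpha=p/m$ in lowest terms, so that $m\ge2$. All exponents $j$ in $q_\xi$ are congruent to $k$ modulo $m$. Hence the set of roots is invariant under multiplication by the $m$-th roots of unity. This forces $m=2$ and $p=1$. But then the roots of $q_{-\xi}$ are those of $q_\xi$ multiplied by $\sqrt{-1}$, a contradiction.

So $c_{ij}\equiv0$ whenever $i+j<k$. Thus $T$ has degree $k$ and $T(e)=c_{0k}\ne0$. The convergence \eqref{E:limit} follows, and Hurwitz's theorem shows that the zeros of the limit are real.
\end{proof}

We can now carry out the plan.

\begin{lemma}\label{L:center}
The circumcenter $c$ belongs to $A\cap B$.
\end{lemma}

\begin{proof}
Suppose that $c\notin A$, and let $x_0$ be a point of $A$ nearest to $c$. Then $\kappa_1(x_0)=1$, so $x_0\in Z(P)$. With $T$, $e$ and $k$ as in Lemma \ref{L:local}, put
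$$
\Gamma=\{\xi\in\RR^n:\ \text{all zeros of }z\mapsto T(\xi+ze)\text{ are negative}\}.
$$
This cone contains $e$, and $-\Gamma$ consists of those $\xi$ for which all the zeros are positive. The zeros are real and depend continuously on $\xi$. Hence a path that starts in $\Gamma$ or in $-\Gamma$, and along which $T\neq0$, stays in that cone.

Let $\xi\in-\Gamma$ and $x=x_0+\eps\xi$, with $\eps>0$ small. By \eqref{E:limit}, the $k$ zeros of $t\mapsto P(x+te(x))$ that are close to $0$ are positive. By \eqref{E:factor}, these zeros are the numbers $\rho\,(1/\kappa_j(x)-1)$, where $j$ runs over the indices with $\kappa_j(x_0)=1$. So $\kappa_j(x)<1$ for these indices. For the other indices $\kappa_j(x_0)<1$, and thus $\kappa_j(x)<1$ as well. Hence $x\in A$.

Since $x_0$ is a nearest point of $A$ to $c$, it follows that $\xi\cdot(c-x_0)\le0$ on $-\Gamma$. In other words,
\begin{equation}\label{E:half}
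\xi\cdot(c-x_0)\ge0\qquad\text{for all }\xi\in\Gamma .
\end{equation}
Lemma \ref{L:away} provides $\omega$ with $\omega\cdot(c-x_0)<0$ and $T(e+t\omega)\ne0$ for $t\ge0$. The ray $e+t\omega$ then stays in $\Gamma$, and for large $t$ it violates \eqref{E:half}. Thus $c\in A$.

Suppose now that $c\notin B$. By Lemma \ref{L:B}, there is a point $x_0\in B$ nearest to $c$, and $\kappa_d(x_0)=1$. Define $T$, $e$ and $\Gamma$ at this point. For $\xi\in\Gamma$ and $x=x_0+\eps\xi$, the $k$ small zeros are negative. So $\kappa_j(x)>1$ for all $j$, and $x\in B$. Hence $\xi\cdot(c-x_0)\ge0$ on $-\Gamma$. This contradicts Lemma \ref{L:away} applied to the vector $-e$.
\end{proof}

By Lemma \ref{L:center}, $1\le\kappa_d(c)\le\kappa_1(c)\le1$, so all the $\kappa_j(c)$ equal $1$. According to Lemma \ref{L:local}, the tangent form $T$ of $P$ at $c$ is hyperbolic and has degree $d=\deg P$. Therefore $P(c+\xi)=T(\xi)$.

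Being homogeneous, $T$ divides each homogeneous component of the harmonic polynomial $H(c+\xi)$. Any non-zero component can serve as $h$. The last assertion of the theorem follows from \eqref{E:split} on taking $P=P_f$; if $P_f$ is constant, there is nothing to prove. This finishes the proof of Theorem \ref{T:main}, and with it that of Corollary \ref{C:features}. \qed

\section{Remarks}\label{S:remarks}

\begin{enumerate}
\item The vertex obtained in Theorem \ref{T:main} is always $c$. One may therefore use a different set $K$ for each irreducible factor of $P_f$, and still conclude that $Z(P_f)$ is a single cone. That the conical components of $N_f$ share a vertex was left as a conjecture in \cite{Ag}. Under our hypothesis, they do.

\item Section \ref{S:cone} uses the set $K$ only through \eqref{E:hyp}. Taking $K$ to be a point gives a result in which $f$ is arbitrary. Let $P$ be an irreducible real polynomial such that $P(y)\ne0$ and $P$ has only real zeros on every line through $y$ (a {\em real zero polynomial} in the sense of \cite{HV}). Its real zero set has dimension $n-1$, so $Z(P)\subset N_f$ implies that $P$ is stationary for $f$. Consequently, if $Z(P)$ is not a cone, then $R_{Z(P)}$ is injective on all compactly supported distributions, on whichever sides of $Z(P)$ they are supported.

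\item The cone in Theorem \ref{T:main} need not be a union of hyperplanes. Write points of $\RR^4$ as $(z,x')$, and let $\rho=|x'|$. Let $b$ be a smooth radial function on $\RR^2$ that is positive in the unit disc and vanishes outside it. Put
$$
G(z,\rho)=\rho\,\big(b(z-3,\rho)-b(z+3,\rho)\big),\qquad f=\frac{G(z,\rho)-G(\rho,z)}{\rho}.
$$
If $w$ is the wave with initial pressure $f$, then $\rho w$ extends to a planar wave that is odd in $z$, odd in $\rho$, and odd under their interchange. So $N_f$ contains the circular cone $z^2=|x'|^2$. The unit ball centered at $(3,0)$ satisfies condition (2) of Corollary \ref{C:features}.

\item Theorem \ref{T:real}(1) is akin to microlocal regularity in the elliptic region of a boundary value problem, for which see \cite{Sj}. Here the boundary is complex and may be singular. Rescaling at a weighted maximum point, as in Lemma \ref{L:core}, is in the spirit of the lemmas of Zalcman and Brody on normal families.

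\item We have not proved the Conjecture for all $f$. Theorem \ref{T:real} holds without restrictions, but the passage from real zeros to a cone needs a convex set $K$ that misses the hypersurface. In particular, our theorem does not cover the case of a convex support cut by $N_f$, or the part of \cite{AQ2} in which all points of a finite support lie in $N_f$. Some restriction is inherent in the method, because its conclusion includes hyperbolicity. The harmonic polynomial $x_1^2+x_2^2-x_3^2-x_4^2$ is stationary for its products with radial bumps, and it is not hyperbolic. A proof of the full Conjecture will have to replace the nested sheets of Section \ref{S:cone} by something that also applies to such cones.
\end{enumerate}

\end{document}
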